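\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\Sph{\mathbb S}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\Aut{\mathrm{Aut}}
\def\bAut{\mathbf{Aut}}
\def\Perf{\mathrm{Perf}}
\def\THH{\mathrm{THH}}
\def\pr{\par\noindent\underline{Proof.} }
\def\pf{\hfill$\Box$\par\medskip}

\title{THE FLOER TYPE THEOREMS\\ FOR SMOOTH AND PROPER ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Floer homology of a symplectomorphism of a closed manifold depends very little on the symplectomorphism. For a Hamiltonian map it is the homology of the manifold, which gives Arnold's bound for the number of fixed points (\cite{Fl}). For any map isotopic to the identity it depends only on the flux (\cite{LO}).

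Nest and Tsygan proposed an algebraic counterpart of this theory (\cite{NT}). Symplectomorphisms are replaced by automorphisms $\alpha$ of an associative algebra $A$. These are the objects of a Fukaya type category which acts on the twisted Hochschild homology groups $H_*(A,A_\alpha)$. They computed these groups for dilations of the line and for rotations of the quantized sphere. In this paper we prove general theorems on the dependence of the groups on $\alpha$, for the algebras which play the role of closed manifolds.

Let $A$ be a smooth and proper differential graded algebra over an algebraically closed field $K$ of characteristic zero. The invertible $A$-bimodules, or autoequivalences of $\Perf(A)$, form a group scheme $\Aut(A)$. For a point $g$ of it, with bimodule $M_g$, put
$$
h_i(g)=\dim H_i(A,M_g),\qquad h(g)=\sum_i h_i(g).
$$
Our main result (Theorem \ref{main}) concerns an arbitrary commutative algebraic subgroup $J$ of $\Aut(A)$. \emph{Every irreducible component $Z$ of a jump locus $\{g\in J\mid h_i(g)\geq m\}$ is of the form}
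\begin{equation}\label{eq:main}
Z=S\cdot Y,
\end{equation}
\emph{where $S$ is a connected algebraic subgroup containing all unipotent elements of $J$, and $Y$ is a closed subset of a diagonalizable subgroup.}

Two special cases deserve to be stated separately. First,
\begin{equation}\label{eq:unip}
h_i(gu)=h_i(g)
\end{equation}
for $g\in J$ and unipotent $u\in J$. In particular a unipotent autoequivalence has the same homology as the identity, as in Floer's theorem. Second, if $J$ is an abelian variety, which we think of as a space of fluxes, then all jump loci are finite unions of torsion translates of abelian subvarieties.

Next we prove an analogue of Arnold's inequality (Theorem \ref{arnold}). If $\Perf(A)$ is an admissible subcategory of the derived category of a smooth projective variety, then
\begin{equation}\label{eq:arnold}
h_i(g)\geq \dim HH_i(A)
\end{equation}
for all $g$ in any connected linear algebraic subgroup of $\Aut(A)$.

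For the derived category of a variety one recovers results of Hodge theory. Formula (\ref{eq:unip}) contains the theorem of Carrell and Lieberman for nilpotent vector fields (\cite{CL}). The statement on abelian varieties contains the theorem of Green, Lazarsfeld and Simpson on topologically trivial line bundles (\cite{GL}, \cite{Si}). The closest noncommutative result is Kaledin's degeneration theorem (\cite{Ka}, \cite{Ma}), which concerns $g=1$. To our knowledge (\ref{eq:main})--(\ref{eq:arnold}) are new even for admissible subcategories, whose autoequivalences need not extend to the ambient variety.

We prove (\ref{eq:main}) by comparing $g$ with $g^p$ in characteristic $p$. The comparison is a Smith inequality. It was studied for Hochschild homology by Lipshitz and Treumann and by Lawson (\cite{LT}, \cite{La}); see \cite{SZ} for Floer homology. For (\ref{eq:unip}) an inequality is not enough. We turn it into an equality by showing that the relevant action of the cyclic group extends to a larger group, defined in characteristic zero, which acts trivially there. For abelian varieties we follow the strategy by which Pink and Roessler deduced the commutative theorem from \cite{DI} (\cite{PR1}). Lemmas \ref{linear} and \ref{kummer} are variants of results of \cite{PR2} and \cite{P}, and we prove them in the form that we need.

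We do not construct the semi-infinite theory envisaged in \cite{NT}, and we claim no comparison with symplectic Floer homology. We do not know which sets $Y$ occur in (\ref{eq:main}), nor whether (\ref{eq:arnold}) holds for all smooth and proper algebras.

\section{The twisted Hochschild complex}\label{complex}

All tensor products are derived. A dg algebra $A$ over a commutative ring $R$ is smooth and proper if it is perfect over $A\otimes A^o$ and over $R$. For a perfect bimodule $M$ the Hochschild complex $C_*(A,M)$ is then perfect over $R$ and commutes with base change. We use three facts.
\begin{enumerate}
\item A smooth and proper algebra is a compact object in the $\infty$-category of $R$-algebras (\cite{TV}).
\item A smooth and proper algebra over $K$ has a smooth and proper model over a finitely generated subring $R\subset K$ (\cite{To}).
\item Let $\bAut(A)$ be the group stack of invertible bimodules over such a $K$-algebra. The sheaf $\Aut(A)=\pi_0\bAut(A)$ is a group scheme locally of finite type (\cite{TV}).
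\end{enumerate}
An algebraic subgroup means a closed subgroup of finite type. ``For $R$ large'' means after adjoining finitely many elements of $K$ to $R$; we keep $R$ smooth over $\Z$. A \emph{prime point} is a homomorphism $R\to\F_p$. By the Chebotarev theorem (\cite{Se}, Ch.~9) prime points are Zariski dense, and their Frobenius elements are dense in $\pi_1(\mathrm{Spec}\,R)$.

Let $J\subset\Aut(A)$ be an algebraic subgroup. There is a faithfully flat map $f:J'\to J$, with $J'$ affine of finite type, over which the $M_g$ form a perfect family. So the $h_i$ are upper semicontinuous, and the subsets
$$
V^i_m=\{g\in J\mid h_i(g)\geq m\},\qquad V_m=\{g\in J\mid h(g)\geq m\}
$$
are closed.

\begin{lemma}\label{components}
Every irreducible component of $V^i_m$ is a component of some $V_n$.
\end{lemma}
\pr Let $Z$ be a component and $n$ the generic value of $h$ on it. Let $Z'\supset Z$ be a component of $V_n$. The generic value of each $h_j$ on $Z'$ is at most its generic value on $Z$, and their sum is at least $n$. So the values agree, $Z'\subset V^i_m$, and $Z'=Z$. \pf

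An \emph{action} of a group scheme on $\Perf(A)$ is a homomorphism to the group stack $\bAut(A)$. The algebra $A$ is a finite product of algebras with local $HH^0$, and only the factors preserved by $g$ contribute to $H_*(A,M_g)$. Thus the assumption in the next lemma is harmless for our purposes.

\begin{lemma}\label{lift}
Assume that $HH^0(A)$ is local.

(a) Let $s$ and $u$ be commuting semisimple and unipotent elements of a linear algebraic subgroup of $\Aut(A)$. There are a diagonalizable group $H$, an element $\gamma$ generating a dense subgroup of $H$, and an action of $H\times\Ga$ such that $(\gamma,0)\mapsto s$ and $(1,1)\mapsto u$.

(b) Every homomorphism $\Gm\to\Aut(A)$ lifts to an action.
\end{lemma}
\pr The closure of the group generated by $s$ is $T\times\Z/n$, with $T$ a torus. We get a homomorphism from $G=T\times\Z/n\times\Ga$ to $\Aut(A)$. The obstructions to lifting it lie in $H^{j+2}(BG,\pi_j\bAut(A))$, $j\geq1$. Here $\pi_j=HH^{1-j}(A)\otimes\mathcal O$ for $j\geq2$, which is zero for large $j$. The sheaf $\pi_1=(HH^0(A)\otimes\mathcal O)^\times$ is, via the logarithm, the product of $\Gm$ and a linear representation of $G$. Representations of $G$ have no cohomology in degrees $\geq2$. So the only obstruction is a class $o\in H^3(BG,\Gm)$.

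This group is torsion. By transfer we may check this for $n=1$, using the spectral sequence of the nerve of $G$. The groups $H^t(G^r,\Gm)$ vanish for $t=1$ and are torsion for $t\geq2$. The row $t=0$ consists of the groups $K^\times\times X^r$, where $X$ is the character lattice of $T$, and it is exact in degrees $\geq2$.

Therefore $o$ comes, for some $m$, from
$$
H^3(BG,\mu_m)\simeq H^3(\Z/n,\Z/m)\oplus \big(X\otimes H^1(\Z/n,\Z/m)\big).
$$
Both summands die on pulling back along $T\times\Z/mn\to T\times\Z/n$, $(t,j)\mapsto(t^m,j)$, since the integral classes of degree two become divisible by $m$. Let $\gamma$ be a preimage of $s$ and $H$ the closure of the group it generates. This proves (a). In (b) the same computation gives $H^3(B\Gm,\Gm)=0$. \pf

Now we recall the rotations of the twisted complex. Let an abelian group $\Gamma$ act on a dg category. We may make the action strict, and we write formulas for a category with one object. For $\gamma\in\Gamma$ the complex $C_*(A,{}_\gamma A)$ is the realization of a paracyclic object, with
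$$
t(a_0,\dots,a_n)=\pm(\gamma a_n,a_0,\dots,a_{n-1}),\qquad t^{n+1}=\gamma .
$$
Hence it carries an action of the group
$$
\Gamma_\gamma=(\mathbb R\times\Gamma)/\Z\cdot(1,\gamma^{-1}),
$$
an extension of $S^1$ by $\Gamma$. This action is natural for equivariant functors, and compatible with base change and tensor products. If a commutative group scheme $J$ over $R$ acts and $\gamma\in J(R)$, we apply this to $\Gamma=J(R')$ for all $R$-algebras $R'$. We obtain an action of a group stack $J_\gamma$ on $C_*(A,M_\gamma)$. This is the restriction of the $S^1$-equivariant character of \cite{TVe}, \cite{HSS} to the loops in $BJ$ with monodromy $\gamma$.

For any bimodule $M$ write $M^{\otimes p}=M\otimes_A\dots\otimes_AM$. The complex $C_*(A,M^{\otimes p})$ is the realization of $[n]\mapsto(M\otimes A^{\otimes n})^{\otimes p}$, and the cyclic group $C_p$ acts on it by permuting the $p$ blocks.

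\begin{lemma}\label{rotation}
If $g\in\Gamma$ and $g^p=\gamma$, then $C_*(A,M_g^{\otimes p})\simeq C_*(A,M_\gamma)$, and the generator of $C_p$ acts as the element $(1/p,g^{-1})$ of $\Gamma_\gamma$.
\end{lemma}
\pr Apply $g^{-j}$ to the $j$th block, $0\leq j<p$. This is an isomorphism of the simplicial object above with the $p$-fold edgewise subdivision of the paracyclic object for $\gamma$. It takes the permutation of the blocks to $g^{-1}t^{n+1}$. On the subdivision, $t^{n+1}$ realizes to the rotation by $1/p$. \pf

\section{The Tate complex}\label{tate}

Let $P$ be a complex with finite dimensional homology over a field of characteristic $p$, with an action of $C_p$. The Tate spectral sequence $\widehat H^*(C_p,H_*(P))\Rightarrow H_*(P^{tC_p})$ shows that
\begin{equation}\label{eq:tate}
\dim H_j(P^{tC_p})\leq\dim H_*(P)
\end{equation}
for every $j$. Equality holds if $P$ is a sum of shifts of trivial representations. If equality holds for all $j$, the spectral sequence degenerates.

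\begin{proposition}\label{cartier}
Let $R$ be a finitely generated domain of characteristic zero, $A$ a smooth and proper $R$-algebra, and $M$ a perfect bimodule. After inverting a nonzero element of $R$, one has
$$
\dim_k H_j\big(C_*(A_k,M_k^{\otimes p})^{tC_p}\big)=\dim_k H_*(A_k,M_k)
$$
for all $j$ and all finite residue fields $k$ of $R$, where $p=\mathrm{char}\,k$.
\end{proposition}

We lift everything to the sphere spectrum $\Sph$. The usefulness of such liftings is well known; cf.\ \cite{Ma}, \cite{La}. For a ring spectrum $\mathbf A$ and a bimodule $\mathbf M$, the Tate diagonals of the terms of the bar construction define a natural map
$$
\THH(\mathbf A,\mathbf M)\to\THH(\mathbf A,\mathbf M^{\otimes p})^{tC_p}
$$
(\cite{KMN}, Theorem D; see \cite{NS} for $\mathbf M=\mathbf A$).

\begin{lemma}\label{sphere}
If $H_*(\mathbf A;\F_p)$ is finite dimensional and $\mathbf M$ is a perfect bimodule, then the induced map
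$$
\THH(\mathbf A,\mathbf M)\otimes\F_p^{tC_p}\to\big(\THH(\mathbf A,\mathbf M^{\otimes p})\otimes\F_p\big)^{tC_p}
$$
is an equivalence.
\end{lemma}
\pr Both sides are exact in $\mathbf M$. For the right side this is the argument of \cite{NS}, III.1.1: a two-step filtration of $\mathbf M$ induces an equivariant filtration of the $p$-fold bar construction whose mixed terms are induced from the trivial group. So we may take $\mathbf M=\mathbf A\otimes\mathbf A$. Mapping $X=\mathbf A$ to the $0$-simplices by $a\mapsto a\otimes1$ identifies our map with
$$
\delta_X:X\otimes\F_p^{tC_p}\to(X^{\otimes p}\otimes\F_p)^{tC_p},
$$
where the tensor power is now over $\Sph$.

The map $\delta_X$ is an equivalence for $X=\Sph$, hence for finite spectra. In general choose a finite spectrum $X'$ and a map $X'\to X$ which is surjective on mod $p$ homology. The target of $\delta_X$ is an exact functor of the $\F_p$-module $X\otimes\F_p$, and $X'\otimes\F_p\to X\otimes\F_p$ is split. So $\delta_X$ is surjective on homotopy groups. Both sides have dimension $\dim H_*(X;\F_p)$ in every degree. \pf

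\noindent\underline{Proof of Proposition \ref{cartier}.} After localizing, $R$ is \'etale over $\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$. It lifts to an \'etale algebra $\Sph_R$ over the spherical group ring $\Sph[\Z^d]$ (\cite{Lu}, 7.5.0.6). We have $\Sph_R\otimes\Z=R$. Since the higher stable stems are finite, $R\otimes\Q=\varinjlim\Sph_R[1/N]$.

Compact algebras, perfect bimodules and equivalences between them descend along filtered colimits of base rings. So $(A,M)\otimes\Q$ comes from a compact algebra $\mathbf A$ and a perfect bimodule $\mathbf M$ over some $\Sph_R[1/N]$. After increasing $N$ we also have $(\mathbf A,\mathbf M)\otimes\Z\simeq(A,M)[1/N]$. Replace $R$ by $R[1/N]$.

Let $k=\F_q$ be a residue field. The ring spectrum
$$
\Sph_R\otimes_{\Sph[\Z^d]}\Sph\big[(\Z/(q-1))^d\big]\big[\tfrac1{q-1}\big]
$$
is \'etale over $\Sph$. Its tensor product with $\F_p$ is $R/(p,t_i^{q-1}-1)$, a product of fields one of which is $k$. Inverting a lift of the corresponding idempotent, we get an $\Sph_R$-algebra $\Sph'$, \'etale over $\Sph$, with $\Sph'\otimes\F_p=k$.

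Extend scalars in $(\mathbf A,\mathbf M)$ to $\Sph'$. As $\Sph'$ is a direct factor of $\Sph'\otimes\Sph'$, the bimodule remains perfect when we regard everything over $\Sph$, and Lemma \ref{sphere} applies. Finally, $\THH\otimes\F_p$ is the Hochschild complex of $A_k$ over $\F_p$. It agrees with the one over $k$ because $k/\F_p$ is separable. \pf

\begin{corollary}\label{smith}
Let $J\subset\Aut(A)$ be an algebraic subgroup. For $R$ large, the geometric fibre of each $V_m$ at every closed point of $\mathrm{Spec}\,R$ is stable under $g\mapsto g^p$, where $p$ is the residue characteristic.
\end{corollary}
\pr Choose models of $A$, of $f:J'\to J$ and of the family $M$ on $J'$. On the scheme of triples with $f(x)f(y)=f(z)$ one has $M_x\otimes_AM_y\simeq M_z$ at all geometric points of the generic fibre. Such an isomorphism spreads from the geometric generic point of an integral subscheme to the geometric points of a dense open subset. By Noetherian induction it exists at all geometric points for $R$ large. Then $h$ is a well defined constructible function on $J_R$, and for $R$ large the model of $V_m$ is the locus $h\geq m$.

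Let $Z$ be a component of $V_m$. Apply Proposition \ref{cartier} to an integral affine subscheme of $J'_R$ dominating $Z$. By (\ref{eq:tate}) we get $h(g)\leq h(g^p)$ at all closed points of a dense open subset of $Z_R$. For $R$ large this subset is dense in every fibre. Since $V_m$ is closed, the assertion follows. \pf

\section{The unipotent automorphisms}\label{unipotent}

\begin{theorem}\label{jordan}
Let $g=su$ be the Jordan decomposition of an element of a linear algebraic subgroup of $\Aut(A)$. Then $h_i(g)=h_i(s)$ for all $i$.
\end{theorem}

\begin{lemma}\label{trivial}
Let $J=H\times L$ act on $\Perf(A)$, where $H$ is diagonalizable and $L$ is $\Ga$ or $\Gm$. Let $\gamma$ generate a dense subgroup of $H$. Then for $R$ large the action is defined over $R$, and $P=C_*(A_R,M_\gamma)$ is a direct sum of shifts of the trivial representation of $J_\gamma$.
\end{lemma}
\pr An action is a point of the totalization of the cosimplicial space $B\bAut(A)(J^\bullet)$. The terms commute with filtered colimits of base rings. They are uniformly truncated, since the Hochschild cochain complex of $A_R$ is perfect. Hence the totalization commutes with these colimits, and the action is defined over some $R$. We may assume that $H$ is split, $\gamma\in H(R)$, and $H_*(P)$ is free over $R$.

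The element $\gamma$ acts trivially on $H_*(P)$, being joined to the identity by a rotation. Therefore $P$ has weight zero for $H$, and $J_\gamma$ acts through $J_\gamma/H=S^1\times L$.

First consider the circle. For $H=1$ this step is Kaledin's theorem. At a prime point, with residue field $k=\F_p$, one has $\gamma^p=\gamma$. By Lemma \ref{rotation}, $C_*(A_k,M_\gamma^{\otimes p})$ is $P_k$ with the action of $C_p\subset S^1$. By Proposition \ref{cartier}, for $R$ large, equality holds in (\ref{eq:tate}), so the Tate spectral sequence of $P_k$ degenerates. The map $H^*(BS^1,k)\to\widehat H^*(C_p,k)$ is injective, so the spectral sequence for $P_k^{hS^1}$ degenerates as well.

The first nonzero differential in the spectral sequence for $P^{hS^1}$ would be a nonzero matrix over $R$ vanishing at all prime points. So there is none. Thus $H_*(P_K^{hS^1})$ is a free module over $H^*(BS^1,K)=K[v]$, and it maps onto $H_*(P_K)$.

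Next we show that $L$ acts trivially on this module. The argument is a form of the homotopy formula $[B+b,I_D]=L_D$ for a derivation $D$; cf.\ \cite{NT}, Section 4. The action of $L$ gives an $H$-equivariant $K$-linear functor $\Perf(A)\to\Perf(A\otimes K[L])$, hence an $S^1$-equivariant map
$$
P_K\to P_K\otimes C_*(K[L]).
$$
Its composition with evaluation at $l\in L(K)$ is the action of $l$. Grade $C_*(K[L])$ by the degree in the coordinate $x$. All evaluations agree on the part of degree zero. The part of degree $n\neq0$ is quasi-isomorphic to the mixed complex spanned by $x^n$ and $dx^n$, which is induced from the trivial subgroup of $S^1$. So $l-1$ factors through an induced module, and $v(l-1)=0$ on $H_*(P_K^{hS^1})$. By freeness, $l$ acts as the identity.

Representations of $L$ over $K$ have no cohomology in degrees $\geq2$. It follows that the map
$$
H_*(P^{hJ_\gamma})\to H_*(P)
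$$
becomes surjective over $K$. These invariants are a totalization of uniformly bounded complexes, so they commute with flat base change. Hence the map is surjective for $R$ large. Lifts of a basis of $H_*(P)$ define the required equivariant quasi-isomorphism. \pf

\noindent\underline{Proof of Theorem \ref{jordan}.} We may assume that $HH^0(A)$ is local. Take the action of $J=H\times\Ga$ from Lemma \ref{lift}, and write $g=(\gamma,1)$. Choose $R$ so that Lemma \ref{trivial} holds, Proposition \ref{cartier} holds for $M_g$, and $H_*(A_R,M_g)$ is free. At a prime point,
$$
g^p=(\gamma^p,p)=(\gamma,0).
$$
By Lemma \ref{rotation}, $C_*(A_k,M_g^{\otimes p})$ is $P_k$, with $C_p$ acting through $J_\gamma$. By Lemma \ref{trivial} this action is trivial. So the Tate homology has dimension $h(s)$ in each degree. By Proposition \ref{cartier} it has dimension $h(g)$.

Applying this to all elements of the unipotent group generated by $u$, we see that $h$ is constant on its coset through $s$. Each $h_i$ is upper semicontinuous, so each $h_i$ is constant there. \pf

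\section{The jump loci}\label{loci}

\begin{theorem}\label{main}
Let $A$ be a smooth and proper dg algebra over $K$ and $J\subset\Aut(A)$ a commutative algebraic subgroup. Every irreducible component of $V^i_m$ or of $V_m$ is of the form $S\cdot Y$, where $S$ is a connected algebraic subgroup containing the unipotent part of $J$, and $Y$ is a closed subset of a diagonalizable subgroup of $J$.
\end{theorem}

In the proof we write $J$ additively. Let $U$ be its unipotent part, $T$ its maximal torus, and $\overline J=J/U$. The identity component of $\overline J$ is semiabelian, so multiplication by $p$ is a finite map in every characteristic. For an irreducible closed subset $Y\subset\overline J$ let $S_Y$ be the identity component of its stabilizer. Call $Y$ \emph{special} if its image in the proper group $\overline J/(S_Y+T)$ is one point, of finite order. We need two lemmas.

\begin{lemma}\label{linear}
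Assume that the image of $Y$ in $\overline J/(S_Y+T)$ is not a point. Then for $R$ large one has $p^aY\neq Y$ in the geometric fibre at every prime point, for all $a\geq1$.
\end{lemma}
\pr Dividing by $S_Y$, we may assume that the stabilizer of $Y$ is finite. The differences of points of $Y$ generate a semiabelian variety $B$ whose abelian quotient $B'$ is nonzero. For some $n$ the alternating sum $\sigma:Y^{2n}\to B$ is surjective. Fix a prime $\ell>2\dim B'$. Take $R$ so large that $B'[\ell]$ is constant and all residue characteristics exceed $4(\dim B')^2$. We also require that in all geometric fibres $Y$ is irreducible, $\sigma$ is surjective, and the stabilizer of $Y$ has order prime to $p$.

At a prime point the trace of Frobenius on $B'$ is congruent to $2\dim B'$ modulo $\ell$, and its absolute value is at most $2\dim B'\sqrt p<p$. So it is not divisible by $p$. Therefore $B'$ has positive $p$-rank, and $B[p](\overline\F_p)\neq0$.

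Suppose that $qY=Y$ with $q=p^a$. No nonzero point killed by $q$ stabilizes $Y$, so $q:Y\to Y$ is generically injective. Thus the self-map $Q$ of $Y^{2n}$ given by $q$ is generically purely inseparable. Let $c$ be the number of irreducible components of the general fibre of $\sigma$. For $\sigma\circ Q$ this number is again $c$. For $q\circ\sigma$ it is $c\cdot|B[q](\overline\F_p)|>c$. But $\sigma\circ Q=q\circ\sigma$. \pf

\begin{lemma}\label{kummer}
Let $B_1,\dots,B_n$ be abelian schemes over $R$, let $z_i\in B_i(R)$ be of infinite order, and let $a\geq1$. There is a prime point at which $p^b(p^a-1)z_i\neq0$ for all $i$ and all $b\geq0$.
\end{lemma}
\pr We may enlarge $R$ so that all $B_i[3]$ are constant. Fix a prime point, of characteristic $p_0$, and let $\alpha$ be an eigenvalue of its Frobenius on some $B_i$. Then $\alpha\equiv1$ modulo $3$ in the ring of algebraic integers. We claim that $\alpha^2/p_0=\alpha/\overline\alpha$ is not a root of unity. Otherwise it equals $1$, being congruent to $1$ modulo $3$. Then $\alpha=\pm\sqrt{p_0}$, so its conjugate $-\alpha$ is also congruent to $1$, which is absurd.

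Choose distinct primes $\ell_1,\dots,\ell_n$, different from $p_0$, which split completely in the field generated by these eigenvalues, and invert them in $R$. Let $\Pi=\pi_1(\mathrm{Spec}\,R)$, and let $\pi\in\Pi$ be a Frobenius element of the fixed point. Let $\rho_i$ be the representation of $\Pi$ on the $\ell_i$-adic Tate module $T_i$ of $B_i$, let $c_i:\Pi\to T_i$ be the Kummer cocycle of $z_i$, and let $\chi_i$ be the $\ell_i$-adic cyclotomic character. The last is the multiplier of $\rho_i$ for the Weil pairing. Put
$$
\Omega_i=\{\sigma\in\Pi\mid(\chi_i(\sigma)^a-1)\,c_i(\sigma)\notin(\rho_i(\sigma)-1)T_i\}.
$$
This set is open, and membership in it depends only on the image of $\sigma$ in $T_i\rtimes GL(T_i)$. If $mz_i=0$ at a prime point with Frobenius $\sigma$, then $m\,c_i(\sigma)\in(\rho_i(\sigma)-1)T_i$. Since $\chi_i(\sigma)=p$ is a unit, it is enough to show that $\bigcap\Omega_i$ is not empty.

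Let $\Pi'\subset\Pi$ be an open subgroup whose image in each $T_i\rtimes GL(T_i)$ is a pro-$\ell_i$ group. It maps onto the product of these images. So it is enough to show that each $\Omega_i$ meets $\Pi'$. Suppose not, and drop the index $i$. Bogomolov's theorem (\cite{Bo}) says that over a number field the image of the Galois group in $GL(T)$ contains an open subgroup of the scalars $\Z_\ell^\times$. By specializing $R$ to a number field, the same holds for $\rho(\Pi')$.

Let $W\subset T\otimes\Q$ be the $\Q_\ell$-span of $c(\Pi'\cap\ker\rho)$. It is stable under $\Pi'$. If $W\neq0$, there are an eigenvalue $\alpha$, an integer $e>0$ and $\sigma\in\Pi'$ such that $\rho(\sigma)=\alpha^{-e}\rho(\pi)^e$ fixes a nonzero vector of $W$. The number $\chi(\sigma)=(p_0/\alpha^2)^e$ is not a root of unity. For $\tau\in\Pi'\cap\ker\rho$ neither $\sigma$ nor $\tau\sigma$ is in $\Omega$, and $c(\tau\sigma)=c(\tau)+c(\sigma)$. Hence $W$ lies in the image of $\rho(\sigma)-1$. This is impossible, since Frobenius, and with it $\rho(\sigma)$, is semisimple.

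So $W=0$, and on $\Pi'$ the cocycle $c$ factors through $\rho$. If $\rho(\eta)$ is a scalar $\lambda\neq1$, with $\eta\in\Pi'$, then $c(\eta\sigma)=c(\sigma\eta)$ gives
$$
(\lambda-1)c(\sigma)=(\rho(\sigma)-1)c(\eta).
$$
Thus the Kummer class of $z$ is torsion over the finitely generated field $F'$ corresponding to $\Pi'$. The group $B(F')$ is finitely generated (Mordell--Weil--N\'eron), so the Kummer map is injective on $B(F')\otimes\Z_\ell$. Hence $z$ has finite order, a contradiction. \pf

\noindent\underline{Proof of Theorem \ref{main}.} By Lemma \ref{components} it is enough to treat $V_m$. Let $Z_1,\dots,Z_r$ be its components, $Y_j$ the closure of the image of $Z_j$ in $\overline J$, and $S_j=S_{Y_j}$.

Assume first that $Y_j$ is special. Since $S_j+T$ is divisible, $Y_j=S_j+Y$ for a closed subset $Y$ of a torsion translate of $T$. Torsion points are dense in $S_j$. So the points of $Z_j$ which have finite order modulo $U+T$ are dense in $Z_j$. Such a point $g$ lies, together with $U$, in a linear algebraic subgroup, and $g+U\subset V_m$ by Theorem \ref{jordan}. Hence $Z_j+U=Z_j$, that is, $Z_j$ is the full preimage of $Y_j$. Torsion points of $\overline J$ lift to torsion points of $J$, so $Z_j$ has the required form.

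It remains to prove that all $Y_j$ are special. Whenever the image of $Y_i$ in $\overline J/(S_j+T)$ is a point, denote it by $z_{ij}$. Choose $N>0$ killing $\pi_0(\overline J)$ and all $z_{ij}$ of finite order. Put $a=r!$. Take $R$ so large that Corollary \ref{smith} holds, and Lemma \ref{linear} holds for all $Y_j$ to which it applies. Only finitely many subsets, subgroups and quotients occur below. We require that their irreducibility, dimensions, images and mutual inclusions be the same in every geometric fibre as over $K$, and that the diagonalizable groups among them be split. By Lemma \ref{kummer} choose a prime point at which
\begin{equation}\label{eq:point}
p^b(p^a-1)Nz_{ij}\neq0\quad\mbox{for all $b\geq0$ and all $z_{ij}$ of infinite order.}
\end{equation}
We work in the geometric fibre at this point.

By Corollary \ref{smith} there is a self-map $\phi$ of $\{1,\dots,r\}$ with $pY_j\subset Y_{\phi(j)}$. Suppose that $Y_i$ is not special and has maximal dimension with this property. There are two cases.

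(a) No $Y_{\phi^b(i)}$ is special. Then all of them have the dimension of $Y_i$, and the inclusions are equalities. So $p^aY_j=Y_j$ for some $j=\phi^b(i)$. By Lemma \ref{linear} the point $z_{jj}$ is defined, and $(p^a-1)z_{jj}=0$ in our fibre. By (\ref{eq:point}) it has finite order. So $Y_j$ is special, a contradiction.

(b) $Y_j$ is special for some $j=\phi^b(i)$. Then $p^bY_i\subset Y_j$. So the image of $Y_i$ in $\overline J/(S_j+T)$ is finite, hence is a point $z_{ij}$, and $p^bNz_{ij}=Nz_{jj}=0$ in our fibre. By (\ref{eq:point}), $z_{ij}$ has finite order. Let $Y'$ be the closure of $Y_i+S_j$. Then $Y'/S_j$ is a closed subset, defined over $\F_p$, of a split diagonalizable subgroup of $\overline J/S_j$. On such a group multiplication by $p$ is the Frobenius endomorphism. Therefore $pY'=Y'$, and
$$
Y_i\subset Y'=p^bY'\subset Y_j .
$$
The inclusion $Y_i\subset Y_j$ then holds over $K$. Since $Z_j$ is the full preimage of $Y_j$, we get $Z_i\subset Z_j$. So $i=j$, again a contradiction. \pf

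\begin{corollary}\label{invariance}
If $g$ lies in an algebraic subgroup of $\Aut(A)$ and $u$ is a unipotent element commuting with $g$, then $h_i(gu)=h_i(g)$ for all $i$.
\end{corollary}
\pr The two elements generate a commutative algebraic subgroup, in which all $V^i_m$ are stable under the unipotent part. \pf

The identity component of $\Aut(A)$ is the product of its maximal connected linear subgroup and its connected centre, and the $h_i$ are invariant under conjugation. By Corollary \ref{invariance} they are therefore determined on this component by their restrictions to one commutative subgroup, the product of a maximal torus and the connected centre. Theorem \ref{main} applies to this subgroup.

\begin{corollary}\label{flux}
Let $J\subset\Aut(A)$ be an abelian variety. Then every $V^i_m$ is a finite union of translates of abelian subvarieties by torsion points. Moreover, there is $N>0$ such that $h(g)\leq h(g^n)$ for all $g\in J$ and all $n\geq1$ prime to $N$.
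\end{corollary}
\pr Diagonalizable subgroups of $J$ are finite, which gives the first assertion. Write the components of all the $V_m$ as $y+B$ with $Ny=0$. Choose a large prime $p\equiv n$ modulo $N$ and a closed point of $\mathrm{Spec}\,R$ of characteristic $p$. By Corollary \ref{smith}, a component $y+B$ of $V_m$ satisfies $ny+B\subset V_m$ in that fibre. There are finitely many such cosets, so for $R$ large the inclusion holds over $K$. \pf

\section{The Arnold inequality}\label{inequality}

\begin{theorem}\label{arnold}
Assume that $\Perf(A)$ is an admissible subcategory of $\Perf(X)$, where $X$ is smooth and projective over $K$. Let $G\subset\Aut(A)$ be a connected linear algebraic subgroup. Then $h_i(g)\geq\dim HH_i(A)$ for all $g\in G$ and all $i$.
\end{theorem}
The group $G$ is not assumed to act on $X$ or on $\Perf(X)$.

\pr We may assume that $HH^0(A)$ is local. By Theorem \ref{jordan} we may take $g$ in a maximal torus $T$. By semicontinuity it is enough to show that the generic value of $h_i$ on $T$ is $h_i(1)$. The images of cocharacters are Zariski dense in $T$, so it is enough to prove the same for a homomorphism $\Gm\to\Aut(A)$. Lift it to an action by Lemma \ref{lift}. This gives a sheaf of categories $\mathcal C$ on $B\Gm$ with fibre $\Perf(A)$.

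We use the character of \cite{TVe}, \cite{HSS}. It assigns to a sheaf of small dg categories on a stack $Y$ the trace of the monodromy, a complex on the derived loop stack $LY$. It is functorial for morphisms of such sheaves and commutes with pullback in $Y$. The character $\mathcal H$ of $\mathcal C$ is a perfect complex on $LB\Gm=\Gm\times B\Gm$, with fibre $C_*(A,M_t)$ at $t$.

By Lemma \ref{trivial} with $H=1$, the group $\Gm$ acts trivially on $HH_*(A)$. So the components of $\mathcal H$ of nonzero weight vanish near $t=1$. The component of weight zero is a perfect complex over $K[t^{\pm1}]$, hence a sum of shifts of free modules and of cones of $(t-c)^m$. We must exclude summands which are shifts of
$$
Q=\mathrm{Cone}\big((t-1)^m\big),\qquad m\geq1.
$$

Let $\psi:\PP^N\to B\Gm$ classify $\mathcal O(1)$, with $N\geq m$. The sheaf $\psi^*\mathcal C$ is trivial on the standard charts $U_0,\dots,U_N$. We claim that its trivialization on $U_0$ extends to a morphism from the constant sheaf with fibre $\Perf(A)$ to $\psi^*\mathcal C$ on all of $\PP^N$.

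Suppose that it has been extended to $U_0\cup\dots\cup U_{j-1}$, and let $U'$ be the intersection of this set with $U_j$. In the trivialization on $U_j$, the morphism over $U'$ is an object of
$$
\Perf(A^o\otimes A)\otimes\Perf(U')\subset\Perf(X\times X\times U').
$$
Since $X\times X\times U_j$ is smooth, this object extends to a perfect complex on it. Project the extension to the admissible subcategory $\Perf(A^o\otimes A)\otimes\Perf(U_j)$. The projection commutes with restriction to $U'$, so the result glues with the given morphism. This proves the claim.

Taking characters, we get a map $C_*(A)\otimes\mathcal O\to(L\psi)^*\mathcal H$ on $L\PP^N$ which is an isomorphism at a constant loop $x\in U_0$. Hence restriction to $x$,
\begin{equation}\label{eq:restr}
R\Gamma(L\PP^N,(L\psi)^*\mathcal H)\to C_*(A),
\end{equation}
is surjective on homology. The same then holds for every direct summand of $\mathcal H$.

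Now $R\Gamma(L\PP^N,\mathcal O)=HH_*(\PP^N)=K[\tau]/\tau^{N+1}$, where $\tau=\mathrm{ch}\,\mathcal O(1)-1$ is the pullback of $t-1$. For the summand $Q$ the map (\ref{eq:restr}) on the first homology is
$$
\ker\big(\tau^m:K[\tau]/\tau^{N+1}\to K[\tau]/\tau^{N+1}\big)\longrightarrow K,\qquad\tau\mapsto0 .
$$
It is zero, because $m\leq N$. So there is no such summand. \pf

\section{Examples}\label{examples}

Let $\Perf(A)=\Perf(X)$ for a smooth projective variety $X$. For a line bundle $\mathcal L$, viewed as an autoequivalence, the Hochschild--Kostant--Rosenberg theorem gives
$$
H_i(A,M_{\mathcal L})=\bigoplus_{p-q=i}H^q(X,\Omega^p\otimes\mathcal L).
$$
The proof of Lemma \ref{components} applies to each summand. So Theorem \ref{main} for $J=\mathrm{Pic}^0(X)$ shows that the jump loci of the groups $H^q(X,\Omega^p\otimes\mathcal L)$ are finite unions of torsion translates of abelian subvarieties. This is the theorem of \cite{GL}, \cite{Si}.

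Next let $\alpha$ be an automorphism of $X$ with finite fixed point scheme $X^\alpha$. Its graph meets the diagonal properly, so $H_*(A,M_\alpha)=\mathcal O(X^\alpha)$, placed in degree zero. If $\alpha$ is unipotent, Theorem \ref{jordan} gives
$$
H^q(X,\Omega^p)=0\quad(p\neq q),\qquad\dim\mathcal O(X^\alpha)=\sum_p\dim H^p(X,\Omega^p),
$$
as in \cite{CL}.

Finally, properness cannot be dropped. For $A=K[x]$ or $K[x^{\pm1}]$ the twisted homology is computed by the two-term complex $A\to A$ given by multiplication by $x-\alpha(x)$. It vanishes for a nontrivial translation of $K[x]$ and for a nontrivial dilation of $K[x^{\pm1}]$. So both (\ref{eq:unip}) and (\ref{eq:arnold}) fail for smooth algebras which are not proper.

\end{document}
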